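# An optimal oracle inequality for Graph-Slope on the planar grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp oracle inequality for Graph-Slope that holds for arbitrary weights. On every graph of bounded degree, its remainder is the worst-case risk of the estimator up to constants. We then determine the best weights on the two-dimensional grid with $n$ vertices and $p$ edges. Weights proportional to $(\log p)^{1/2}\log^{1/4}(2p/j)$ give the rate $\sigma^2 s\log(p)\sqrt{\log(2p/s)}/n$ for signals with $s$ jumps, for all $s$ at once. When $s$ is known, the best rate is $\sigma^2s\log^{3/2}(2p/s)/n$. Matching lower bounds hold for all symmetric convex penalties on the edge differences, so none of these penalties attains the minimax rate. The main tool is a flow that carries planar Gaussian noise and has tails of order $\exp(-t^4)$.

## 1 Introduction

Images and measurements on networks are indexed by the vertices of a graph, and they are often constant over large regions. The standard convex method for such data is total variation denoising [15], or Graph-Lasso, which penalizes the $\ell_1$ norm of the differences across edges. Bellec, Salmon and Vaiter [5] replaced this norm by the sorted $\ell_1$ norm of Slope [6] and obtained Graph-Slope. In sparse regression, Slope adapts to the sparsity at the minimax rate [4]. We ask how much of this survives on a graph, and which weights should be used.

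Suppose that the graph has $n$ vertices, $p$ edges and bounded degree, and that the signal jumps across $s$ edges. Hütter and Rigollet [12] proved a sharp oracle inequality for Graph-Lasso with a remainder of order $\sigma^2\rho^2s\log(p)/n$. Here $\rho$ is the largest column norm of the pseudo-inverse of the incidence matrix. The main theorem of [5] lowers this to $\sigma^2\rho^2s\log(2p/s)/n$. On grids of dimension at least three, $\rho$ is bounded and this is the minimax rate. On the planar grid, $\rho^2$ is of order $\log n$, a factor that nonconvex $\ell_0$ methods avoid [11].

Later work on the planar grid treats signals that are constant on a few rectangles [8, 18]. Zhang [18] uses an estimate of Ding and Wirth [10], which goes back to Leighton and Shor [13]: the sum of the noise over a set is at most of order $\sigma\log^{3/4}n$ times its perimeter. This estimate also leads to the rate $\sigma^2s\log^{3/2}(n)/n$ for Graph-Lasso, which we take as a second benchmark. It does not apply to decreasing weights, because the sorted norm has no coarea formula.

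Our first result removes the hypothesis on the weights from the theorem of [5], and is two-sided on graphs of bounded degree. Our main result concerns the planar grid. We give a one-parameter family of weights and prove that every symmetric convex penalty is dominated, up to a constant and at all sparsity levels $s\ge4$ simultaneously, by a member of this family. The member that needs no knowledge of $s$ has the rate $\sigma^2s\log(p)\sqrt{\log(2p/s)}/n$, which improves on both benchmarks.

The proofs in [5, 12] write the noise as the divergence of the electrical flow, whose entries are Gaussian. We build a nonlinear flow with the same typical size and lighter tails. Its existence is the Gaussian, linearized counterpart of the case $\alpha_1=\alpha_2=4$ of Talagrand's "ultimate matching conjecture" [16], which interpolates between the theorems of Ajtai, Komlós and Tusnády [1] and of Leighton and Shor [13]. We know of no earlier proof of this counterpart, and we make no claim about matchings of random points. For those, the exponent 2 in place of 4 is due to Talagrand and Yukich [17].

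Exact asymptotics were recently obtained for the perimeter problem [9], and for optimal flows in $L^q$ with $q$ fixed by Armegioiu, Goldman, Grotto and Trevisan [2]. The latter work views a flow as a controlled martingale indexed by scale, as we do. Our application requires a single flow that works for all $q$ up to $\log n$, with uniform constants.

### 1.1 Model and notation

Let $\mathcal G$ be a connected graph with $n$ vertices and $p$ edges. Let $\mathbf D^\top\in\mathbb R^{p\times n}$ be its incidence matrix, so that $\mathbf D^\top\beta$ lists the differences of $\beta$ across the edges. We call $\theta\in\mathbb R^p$ a flow and $\mathbf D\theta$ its divergence. The observation is
$$y=\beta^\star+\sigma\xi,\qquad \xi\sim\mathcal N(0,\mathrm{Id}_n).$$
We write $\|\cdot\|$ for the Euclidean norm, $\|u\|_0$ for the number of nonzero entries of $u$, and $|u|_1^\downarrow\ge|u|_2^\downarrow\ge\cdots$ for its sorted amplitudes. The mean of the entries of $\xi$ is $\bar\xi$. The letters $c,C$ denote positive universal constants that may change from line to line.

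### 1.2 Graph-Slope and symmetric penalties

For $w_1\ge\dots\ge w_p\ge0$, let $\|u\|_{[w]}=\sum_jw_j|u|_j^\downarrow$ and $\Lambda(w,s)^2=\sum_{j\le s}w_j^2$. Graph-Slope with normalized weights $w$ is
$$\hat\beta=\operatorname*{argmin}_{\beta\in\mathbb R^n}\ \frac1{2n}\|y-\beta\|^2+\|\mathbf D^\top\beta\|_{[\lambda]},\qquad\lambda=\frac{\sigma w}n .$$

A *symmetric penalty* is a convex function $g:\mathbb R^p\to\mathbb R$ with $g(0)=0$ that is invariant under permutations and sign changes of the coordinates. The associated estimator and its normalized worst-case risk are
$$\hat\beta_g=\operatorname*{argmin}_\beta\ \tfrac12\|y-\beta\|^2+\sigma^2g(\mathbf D^\top\beta/\sigma),\qquad
\mathcal R(g,s)=\sup_{\|\mathbf D^\top\beta^\star\|_0\le s}\frac{\mathbb E\|\hat\beta_g-\beta^\star\|^2}{\sigma^2}.$$
This class contains Graph-Lasso, Graph-Slope, Laplacian smoothing and sums of these penalties. We write $\mathcal R(w,s)$ when $g=\|\cdot\|_{[w]}$. The number $\mathcal R(g,0)$ is the risk at $\beta^\star=0$. It is at least 1, since $\hat\beta_g$ and $y$ have the same mean. By scaling, we take $\sigma=1$ in all proofs.

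Finally, set
$$\mathcal K_w=\{\mathbf D\theta:\ \theta^\top u\le\|u\|_{[w]}\text{ for all }u\in\mathbb R^p\},\qquad \nu(w)^2=\mathbb E\operatorname{dist}(\xi,\mathcal K_w)^2 .$$
The support function of $\mathcal K_w$ is $\|\mathbf D^\top\cdot\|_{[w]}$, so Moreau's decomposition gives $\mathcal R(w,0)=\nu(w)^2$.

## 2 Theoretical guarantees: oracle inequalities and their optimality

We begin with an arbitrary graph. For $\gamma\in[0,1]$ and $0\le s\le p$, define
$$\Gamma_\gamma(s)=\sup_{\|v\|\le1}\Big[(1+\gamma)\sum_{j\le s}w_j|\mathbf D^\top v|_j^\downarrow-(1-\gamma)\sum_{j>s}w_j|\mathbf D^\top v|_j^\downarrow\Big].$$

**Theorem 2.1.** *Let $w$ be any weights, $\gamma\in[0,1]$ and $\delta\in(0,1)$. With probability at least $1-\delta$, for all $\beta\in\mathbb R^n$ and $0\le s\le p$,*
$$\frac1n\|\hat\beta-\beta^\star\|^2\le\frac1n\|\beta-\beta^\star\|^2+4\sum_{j>s}\lambda_j|\mathbf D^\top\beta|_j^\downarrow+\frac{\sigma^2}n\Big(\Gamma_\gamma(s)+\nu(\gamma w)+\sqrt{2\log(1/\delta)}\Big)^2 .$$
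*The same bound holds in expectation, without the term in $\delta$.*

*Proof.* Let $v=\hat\beta-\beta$ and $F=\operatorname{dist}(\xi,\mathcal K_{\gamma w})$. As in [5], strong convexity of the objective gives
$$\|\hat\beta-\beta^\star\|^2-\|\beta-\beta^\star\|^2+\|v\|^2\le2\big(\xi^\top v+\|\mathbf D^\top\beta\|_{[w]}-\|\mathbf D^\top\hat\beta\|_{[w]}\big).$$
We have $\xi^\top v\le F\|v\|+\gamma\|\mathbf D^\top v\|_{[w]}$. By Lemma A.1, the right-hand side is at most
$$2(F+\Gamma_\gamma(s))\|v\|+4\sum_{j>s}w_j|\mathbf D^\top\beta|_j^\downarrow .$$
The first term is at most $(F+\Gamma_\gamma(s))^2+\|v\|^2$. Since $F$ is a 1-Lipschitz function of $\xi$ with $\mathbb EF^2=\nu(\gamma w)^2$, Gaussian concentration proves the first claim and Minkowski's inequality the second. ∎

Measuring the noise by its distance to a subdifferential is familiar from proximal denoising [14]. The hypothesis in [5] implies that $\xi-\bar\xi\mathbf 1=\mathbf D\mathbf D^\dagger\xi$ lies in $\mathcal K_{w/2}$ with probability at least $1/2$. Then $\nu(w/2)^2\le2$ by Lemma A.2. Moreover $\Gamma_{1/2}(s)\le3\Lambda(w,s)/(2\kappa(s))$, directly from the definition of the compatibility factor $\kappa(s)$ in [5]. The choice $\gamma=1/2$ therefore recovers the bound proved there, up to numerical constants.

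When the degree is bounded, the choice $\gamma=1$ is tight for all weights.

**Theorem 2.2.** *If all degrees are at most $d$ and $d\le s\le p$, then for all weights $w$,*
$$\max\Big\{\nu(w)^2,\ \frac{\Lambda(w,s)^2}{d(d+1)}\Big\}\le\mathcal R(w,s)\le2\nu(w)^2+16d\,\Lambda(w,s)^2 .$$

*Proof.* Since $\|\mathbf D^\top v\|^2\le2d\|v\|^2$, we have $\Gamma_1(s)\le2\sqrt{2d}\,\Lambda(w,s)$. This gives the upper bound. Clearly $\mathcal R(w,s)\ge\mathcal R(w,0)=\nu(w)^2$. Finally, apply Lemma A.3(a) to $u=(w_1,\dots,w_k,0,\dots,0)$, where $k=\lceil s/(d(d+1))\rceil$. It gives $\mathcal R(w,s)\ge\Lambda(w,k)^2\ge(k/s)\Lambda(w,s)^2$. ∎

For the rest of this section, $\mathcal G$ is the $N\times N$ grid with $N\ge2$, so that $n=N^2\le p\le2n$. Put $\ell(t)=\log(2p/t)$. For a real parameter $b\in[1,p]$, define
$$w^{(b)}_j=C_0\,\ell(b)^{1/2}\,\ell(j\vee b)^{1/4},\qquad \Psi_b(s)=b+s\,\ell(b)\,\ell(s\vee b)^{1/2},$$
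where $C_0$ is a sufficiently large universal constant. The parameter $b$ is the order of the risk that one accepts on pure noise. The next theorem is our main result.

**Theorem 2.3.**

*(i) Let $b\in[1,p]$, $\delta\in(0,1)$ and $\lambda=\sigma w^{(b)}/n$. With probability at least $1-\delta$,*
$$\frac1n\|\hat\beta-\beta^\star\|^2\le\inf_{\beta,\,s}\Big[\frac1n\|\beta-\beta^\star\|^2+4\sum_{j>s}\lambda_j|\mathbf D^\top\beta|^\downarrow_j+\frac{C\sigma^2}n\Psi_b(s)\Big]+\frac{4\sigma^2\log(1/\delta)}n .$$
*Also, $\mathcal R(w^{(b)},s)\le C\Psi_b(s)$ for all $0\le s\le p$.*

*(ii) Let $g$ be any symmetric penalty and let $b=\min\{\mathcal R(g,0),p\}$. Then $\mathcal R(g,s)\ge c\Psi_b(s)$ for all $4\le s\le p$.*

The theorem rests on two facts about the noise, both proved in Section 3.

**Proposition 2.4.** *Let $\mathcal B$ be an $N_1\times N_2$ grid with $L\le N_1,N_2\le2L-1$ for some integer $L\ge2$. Let $p_{\mathcal B}$ be its number of edges, and let $\xi$ be a standard Gaussian vector on its vertices. With probability at least $1/2$, there is a flow $\theta$ on $\mathcal B$ with divergence $\xi-\bar\xi\mathbf 1$ such that*
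$$\frac1{p_{\mathcal B}}\sum_{j=1}^{p_{\mathcal B}}\exp\Big(\frac{\theta_j^4}{C\log^2p_{\mathcal B}}\Big)\le2. \tag{2.1}$$

**Proposition 2.5.** *There is a universal $T_0$ with the following property. If $T_0\le T\le\log(2p)$ and $\log2\le q\le T$, then $\xi$ can be coupled with a random vector $v\in\mathbb R^n$ so that*
$$\mathbb E\,\xi^\top v\ge c\,n\,T^{1/2}q^{1/4}$$
*and, almost surely, $\|v\|_\infty\le Ce^{T/8}$, $\|\mathbf D^\top v\|_1\le Cn$ and $\|\mathbf D^\top v\|^2\le Cne^q$.*

*Proof of Theorem 2.3.* (i) Jensen's inequality and $s!\ge(s/e)^s$ give $\sum_{j\le s}\ell(j)^{1/2}\le s(\ell(s)+1)^{1/2}$ for $s\ge1$. Treating $s\le b$ and $s>b$ separately, we get $\Lambda(w^{(b)},s)^2\le C\Psi_b(s)$. By Theorem 2.1 with $\gamma=1$, it remains to show that $\nu(w^{(b)})^2\le8b$.

Let $L=\lfloor N/\sqrt b\rfloor$. If $L<2$, then $\nu(w^{(b)})^2\le n\le4b$. Otherwise, cut the grid into at most $(N/L)^2\le4b$ blocks with sides in $[L,2L-1]$. Each block has $p_{\mathcal B}\le8p/b$ edges, so $\log(2p_{\mathcal B})\le4\ell(b)$.

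Consider a flow $\theta$ that satisfies (2.1) in every block and vanishes between blocks. Summing (2.1) over the blocks gives
$$\sum_{j=1}^p\exp\big(c\theta_j^4/\ell(b)^2\big)\le2p,$$
hence $|\theta|_j^\downarrow\le C\ell(b)^{1/2}\ell(j)^{1/4}$. A single term of (2.1) gives $\|\theta\|_\infty\le C\ell(b)^{3/4}$. For $C_0$ large, it follows that $|\theta|_j^\downarrow\le w_j^{(b)}$ for all $j$, so $\mathbf D\theta\in\mathcal K_{w^{(b)}}$.

In each block, choose the flow satisfying (2.1) whose divergence is closest to the restriction of $\xi$. By Proposition 2.4 and Lemma A.2, each block contributes at most 2 to $\mathbb E\|\xi-\mathbf D\theta\|^2$. This proves (i).

(ii) Let $r^2=\mathcal R(g,s)$, which we may assume finite. Let $T=\ell(b)$ and $q=\ell(s\vee b)$. Since $r^2\ge b$, we must show that $r^2\ge csTq^{1/2}$.

The class $\{\|\mathbf D^\top\beta\|_0\le s\}$ contains a coordinate subspace of dimension $\lfloor s/4\rfloor$, on which the minimax risk is $\lfloor s/4\rfloor$. This settles the case where $T$ is bounded by a universal constant.

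For large $T$ we have $b<p$, so $b=\mathcal R(g,0)$. Take $y=\xi$ and the vector $v$ of Proposition 2.5. By Lemma A.3(b) with $d=4$,
$$\xi^\top v\le\|\hat\beta_g\|\,\|v\|+r\big(\|\mathbf D^\top v\|+\sqrt{20/s}\,\|\mathbf D^\top v\|_1\big).$$
Take expectations, and use $b\le4ne^{-T}$ and $e^q\le4n/s$:
$$c\,nT^{1/2}q^{1/4}\le Cne^{-3T/8}+Crn/\sqrt s .$$
For large $T$, the first term on the right is at most half of the left side. The claim follows. ∎

**Corollary 2.6.** *On the planar grid, the following statements hold for $4\le s\le p$.*

*(a) For every symmetric penalty $g$ there is a $b$, independent of $s$, such that $\mathcal R(w^{(b)},s)\le C\,\mathcal R(g,s)$.*

*(b) The weights $w^{(1)}_j=C_0\log^{1/2}(2p)\log^{1/4}(2p/j)$ satisfy $\mathcal R(w^{(1)},0)\le8$ and*
$$\mathcal R(w^{(1)},s)\le C\,s\log(2p)\sqrt{\log(2p/s)} .$$
*Every symmetric penalty with $\mathcal R(g,0)\le p^{1-\epsilon}$, where $0<\epsilon\le1$, satisfies*
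$$\mathcal R(g,s)\ge c\,\epsilon^{3/2}s\log(2p)\sqrt{\log(2p/s)}.$$

*(c) The infimum of $\mathcal R(g,s)$ over all symmetric penalties lies between $cs\log^{3/2}(2p/s)$ and $Cs\log^{3/2}(2p/s)$. The upper bound is attained by $w^{(s)}$.*

*Proof.* Part (a) and the upper bounds follow directly from Theorem 2.3 and its proof. In (b), we have $\ell(b)\ge\epsilon\log(2p)$ and $\ell(s\vee b)\ge\epsilon\ell(s)$. In (c), either $b\ge s\ell(s)^{3/2}$, or $\ell(b)\ge\ell(s)-\frac32\log\ell(s)\ge0.4\,\ell(s)$. In both cases $\Psi_b(s)\ge cs\ell(s)^{3/2}$. ∎

The class $\{\|\mathbf D^\top\beta\|_0\le s\}$ is a union of at most $\binom ps$ subspaces of dimension at most $s+1$. Least squares over this class thus has normalized risk $O(s\log(2p/s))$. By (c), Graph-Slope misses the minimax rate by a factor of order at least $\sqrt{\log(2p/s)}$, whatever its weights.

The theorems also measure what sorting gains. Suppose that $p$ is large and that constant weights $w$ satisfy $\mathcal R(w,0)\le\sqrt p$. Comparing (b) with Theorem 2.2 at $s=\lceil\sqrt p\rceil$ gives $w_1^2\ge c\log^{3/2}p$. Hence $\mathcal R(w,s)\ge cs\log^{3/2}p$ for all $s\ge4$. Graph-Slope with weights $w^{(1)}$ improves on this by a factor of order $\sqrt{\log p/\log(2p/s)}$, which diverges when $s=p^{1-o(1)}$.

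**Remark 2.7.** The weights depend on $\sigma$, and we have not optimized the constants. The lower bounds concern penalties fixed before seeing the data, and do not cover data-driven tuning.

## 3 Flows and test signals on the planar grid

All rectangles below are open and may be rotated, and tilings are understood up to null sets. We write $|x|$ for the Euclidean norm in the plane and $|Q|$ for area.

Let $a\ge1$ and let $\mathbf e$ be a unit vector. A rectangle of *type* $(a,\mathbf e)$ has the form $Q=z_Q+A_Q(-1,1)^2$, where $A_Q$ has columns $h_Q\mathbf e$ and $ah_Q\mathbf e^\perp$. Put
$$|x|_Q=\|A_Q^{-1}x\|_\infty,\qquad \Sigma_Q=\frac{A_QA_Q^\top}{|\det A_Q|}=a^{-1}\mathbf e\mathbf e^\top+a\,\mathbf e^\perp(\mathbf e^\perp)^\top .$$
The *dyadic rectangles* of type $(a,\mathbf e)$ are the images of the dyadic squares of all sizes under $(y_1,y_2)\mapsto y_1\mathbf e+ay_2\mathbf e^\perp$. Any two of them are nested or disjoint.

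The idea for Proposition 2.4 is as follows. One scale of the noise in $Q$ can be carried by a vector field with covariance at most $C\Sigma_Q$, which is small along the short side of $Q$. Where the field built so far is large, we use thin rectangles whose short side points along it. The next increment is then almost orthogonal to the field and adds little to its length.

### 3.1 One subdivision step

Fix a rectangle $Q$ and any type $(a,\mathbf e)$, unrelated to that of $Q$. Let $\varrho(x)=1-|x-z_Q|_Q$, and let $\operatorname{diam}_Q$ be the diameter for $|\cdot|_Q$. The *children* of $Q$ are the maximal dyadic rectangles $R$ of type $(a,\mathbf e)$ such that $4\operatorname{diam}_QR\le\varrho(x)$ for all $x\in R$. They tile $Q$.

The dyadic parent of a child $R$ contains a point where $\varrho<8\operatorname{diam}_QR$. Hence, for all $x\in R$,
$$\frac{\varrho(x)}{10}\le\operatorname{diam}_QR\le\frac{\varrho(x)}4,\qquad |\cdot|_Q\le\frac{\varrho(x)}8\,|\cdot|_R\le\frac18|\cdot|_R. \tag{3.1}$$
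Let $P$ be the operator that averages over each child, and let $f_Q$ be the mean of $f$ on $Q$. The constants in the next lemma do not depend on either type.

**Lemma 3.1.** *There are functions $\psi^Q_x\in L^2(Q;\mathbb R^2)$, $x\in Q$, such that every Lipschitz $f$ satisfies*
$$Pf-f_Q=\int_Q\psi_x^Q\cdot\nabla f(x)\,dx\quad\text{in }L^2(Q).$$
*For all $\mathbf u\in\mathbb R^2$ and all $x,x'$ in the same child $R$,*
$$\|\mathbf u\cdot\psi^Q_x\|_{L^2}^2\le C\,\mathbf u^\top\Sigma_Q\mathbf u,\qquad\|\mathbf u\cdot(\psi_x^Q-\psi^Q_{x'})\|_{L^2}^2\le C\,\mathbf u^\top\Sigma_Q\mathbf u\ |x-x'|_R^{1/2}.$$

*Proof.* Change variables so that $Q=(-1,1)^2$; the children become parallelograms. Returning to the original variables multiplies $\psi_x^Q$ by $A_Q/|\det A_Q|$ and areas by $|\det A_Q|$, which produces the factor $\Sigma_Q$. In this proof, $|\cdot|$ applied to points means the sup norm.

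We use Bogovskiĭ's kernel [7]. Fix a smooth probability density $\omega$ supported in $\frac12Q$, and set
$$K(x,y)=(y-x)\int_1^\infty\omega(y+t(x-y))\,t\,dt .$$
Integrating $\nabla f$ along the segments from $y$ to a point with law $\omega$ gives
$$f(y)-\int f\omega=\int_QK(x,y)\cdot\nabla f(x)\,dx .$$
So the identity holds with $\psi_x^Q=PK(x,\cdot)-K(x,\cdot)_Q$. Subtracting the mean only decreases $L^2$ norms.

The integrand defining $K$ vanishes unless $t\le3/(2|x-y|)$. Therefore $|K|\le C|x-y|^{-1}$ and $|\nabla_xK|\le C|x-y|^{-2}$. If $K(x,y)\ne0$, then $x=(1-1/t)y+z/t$ for some $z\in\frac12Q$ and $t\ge1$. Concavity of $\varrho$ gives $\varrho(x)\ge1/(2t)$, so $|x-y|\le3\varrho(x)$.

For $y\in Q$, let $F_{x,\alpha}(y)=|x-y|^{-\alpha}\mathbf 1\{|x-y|\le4\varrho(x)\}$. For $x,x'\in R$ we obtain
$$|K(x,\cdot)|\le CF_{x,1},\qquad|K(x,\cdot)-K(x',\cdot)|\le C|x-x'|^{1/4}(F_{x,5/4}+F_{x',5/4}).$$
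For the second bound, use the gradient estimate when $|x-x'|\le|x-y|/2$ and the size estimate otherwise. The supports are as claimed because $|x-x'|\le\min\{\varrho(x),\varrho(x')\}/4$. In view of (3.1), it now suffices to prove
$$\|PF_{x,\alpha}\|_{L^2}^2\le C\varrho(x)^{2-2\alpha}\quad\text{for }\alpha\in\{1,5/4\}. \tag{3.2}$$

Let $U=\{y:|x-y|\le\varrho(x)/2\}$. The part of $F_{x,\alpha}$ outside $U$ satisfies (3.2) even without $P$. By (3.1), a child $R'$ that meets $U$ has a side of length at least $c\varrho(x)$. Integrating first parallel to that side gives
$$\frac1{|R'|}\int_{R'}|x-y|^{-3/4}dy\le C\varrho(x)^{-3/4}.$$
By the Cauchy–Schwarz inequality,
$$\sum_{R'}\frac1{|R'|}\Big(\int_{R'\cap U}|x-y|^{-\alpha}dy\Big)^2\le C\varrho(x)^{-3/4}\int_U|x-y|^{3/4-2\alpha}dy\le C\varrho(x)^{2-2\alpha},$$
since $3/4-2\alpha>-2$. This proves (3.2). ∎

### 3.2 A vector field with light tails

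**Lemma 3.2.** *Let $\Omega$ be a rectangle with aspect ratio at most 2, and let $m\ge1$ be an integer. There are a random vector field $\Theta$ on $\Omega$ and a centered Gaussian process $X$, linear in the Lipschitz function $f$, such that $\operatorname{Var}X(f)=\|f-f_\Omega\|_{L^2}^2$ and*
$$\mathbb E\Big|X(f)-\int_\Omega\Theta\cdot\nabla f\Big|\le8^{-m}|\Omega|^{1/2}\operatorname{diam}(\Omega)\operatorname{Lip}(f). \tag{3.3}$$
*Moreover, there is a universal constant $B$ such that, for almost every $x$ and all $1\le u\le m$,*
$$\mathbb E|\Theta(x)|^2\le Cm,\qquad\mathbb P\big(|\Theta(x)|^2>Bm\sqrt u\big)\le2e^{-u}. \tag{3.4}$$

*Proof.* **Construction.** Let $\eta\in(0,1)$ be a small constant, chosen below. The constants $C$ in this proof do not depend on $\eta$ or $B$. To each $t\in\mathbb Z^2$ attach the type
$$a(t)=1+\eta|t|^2/m,\qquad\mathbf e(t)=t/|t|,$$
with $\mathbf e(0)$ arbitrary. The corresponding matrix $\Sigma(t)$ satisfies
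$$\Sigma(t)\preceq a(t)\,\mathrm{Id},\qquad t^\top\Sigma(t)\,t=|t|^2/a(t)\le m/\eta. \tag{3.5}$$

Let $W_0,\dots,W_m$ be independent white noises on $\Omega$, and let $\mathcal F_k=\sigma(W_i:i<k)$. Start from the tiling $\mathcal P_0=\{\Omega\}$ and the field $\Theta_0=0$.

Given $\mathcal P_k$ and $\Theta_k$, divide each $Q\in\mathcal P_k$ into children, using the type attached to a point of $\mathbb Z^2$ nearest to $\Theta_k(z_Q)$. This gives an $\mathcal F_k$-measurable tiling $\mathcal P_{k+1}$. Then set
$$\Delta_k(x)=W_k(\psi_x^Q)\quad(x\in Q\in\mathcal P_k),\qquad\Theta_{k+1}=\Theta_k+\Delta_k .$$
By Lemma 3.1 and Kolmogorov's criterion, we may take $\Delta_k$ continuous on each child. Only countably many rectangles can occur, so the construction is measurable. Let $\Theta=\Theta_m$.

**The process at one point.** Fix $x$ outside the null sets left over by the countably many possible subdivisions. Let $Q_k\in\mathcal P_k$ contain $x$. Put $t_0=0$, and for $k\ge1$ let $t_k$ be the lattice point that determined the type of $Q_k$. Thus $|t_k-\Theta_{k-1}(z_{Q_{k-1}})|\le1$. Let $a_k=a(t_k)$.

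Given $\mathcal F_k$, the vector $\Delta_k(x)$ is centered Gaussian with covariance at most $C\Sigma(t_k)$. Define
$$M_k=a_k^{-1/2}\Big(\sup_{Q_{k+1}}|\Delta_k|+\sup_{x'\ne x''\in Q_{k+1}}\frac{|\Delta_k(x')-\Delta_k(x'')|}{|x'-x''|_{Q_{k+1}}^{1/8}}\Big).$$
In the coordinates that send $Q_{k+1}$ to $(-1,1)^2$, the conditionally Gaussian field $a_k^{-1/2}\Delta_k$ is bounded and $1/4$-Hölder in $L^2$, with universal constants. Kolmogorov's criterion and Fernique's theorem give $\mathbb E[\exp(cM_k^2)\mid\mathcal F_k]\le2$. Hence, for a suitable $C$, the event
$$\mathcal E=\Big\{\sum_{k<m}M_k^2\le Cm\Big\}$$
has probability at least $1-e^{-m}$.

The lag $H_k=|\Theta_k(x)-t_k|$ satisfies $H_0=0$ and, for $k\ge1$,
$$H_k\le1+|\Delta_{k-1}(x)|+\sum_{i\le k-2}|\Delta_i(x)-\Delta_i(z_{Q_{k-1}})| .$$
By (3.1), $|x-z_{Q_{k-1}}|_{Q_{i+1}}\le8^{-(k-2-i)}$. The Cauchy–Schwarz inequality then yields
$$H_k^2\le2+C\sum_{i<k}8^{-(k-i)/8}a_iM_i^2. \tag{3.6}$$

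**Second moment.** Let $\bar a_k=\max_{i<k}\mathbb Ea_i\ge1$. Orthogonality of martingale increments gives $\mathbb E|\Theta_k(x)|^2\le Cm\bar a_k$, and (3.6) gives $\mathbb EH_k^2\le C\bar a_k$. Therefore $\mathbb Ea_k\le1+C\eta\bar a_k$. For small $\eta$, induction gives $\mathbb Ea_k\le2$ for all $k\le m$. The first bound in (3.4) follows.

**Tail.** Fix $u\in[1,m]$, and put $r^2=Bm\sqrt u$ and $A=1+\eta r^2/m$. Let $\tau$ be the first $k\le m$ with $|t_k|>r$, or $\tau=m$ if there is none. This is a stopping time, and $a_i\le A$ for $i<\tau$. On $\mathcal E$, the definition of $M_i$ and (3.6) give
$$\sum_{i<\tau}|\Delta_i(x)|^2+\sum_{i\le\tau}H_i^2\le CAm. \tag{3.7}$$

Expand the square:
$$|\Theta_\tau(x)|^2=\sum_{i<\tau}|\Delta_i(x)|^2+2Z,\qquad Z=\sum_{i<\tau}\Theta_i(x)\cdot\Delta_i(x).$$
Given $\mathcal F_i$, the $i$th term of $Z$ is centered Gaussian. By (3.5), its variance satisfies
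$$V_i\le C\,\Theta_i(x)^\top\Sigma(t_i)\Theta_i(x)\le C(m/\eta+a_iH_i^2).$$
On $\mathcal E$ we thus have $\sum_{i<\tau}V_i\le\bar V:=C(m^2/\eta+A^2m)$. The variable $\exp(\mu Z-\frac{\mu^2}2\sum_{i<\tau}V_i)$ has mean one for every real $\mu$. Taking $\mu=\sqrt{2u/\bar V}$ gives
$$\mathbb P\big(\mathcal E\cap\{Z>\sqrt{2u\bar V}\}\big)\le e^{-u}.$$

Combine this with (3.7) and $u\le m$. With probability at least $1-2e^{-u}$,
$$\max\{|\Theta_\tau(x)|^2,|t_\tau|^2\}\le2|\Theta_\tau(x)|^2+2H_\tau^2\le C_1\big(Am+m\sqrt{u/\eta}\big)=C_1\big(m+\eta r^2+m\sqrt{u/\eta}\big),$$
where $C_1$ is universal. Choose $\eta\le1/(2C_1)$ and then $B=2C_1(1+\eta^{-1/2})$. The right-hand side is then at most $r^2$. So $|t_\tau|\le r$, which forces $\tau=m$, and $|\Theta(x)|\le r$. This proves (3.4).

**The Gaussian process.** Let $P_k$ average over the tiles of $\mathcal P_k$, and define
$$X(f)=\sum_{k<m}W_k(P_{k+1}f-P_kf)+W_m(f-P_mf).$$
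The term containing $W_k$ is centered Gaussian given $\mathcal F_k$. Since the tilings are nested, the conditional variances add up to the nonrandom number $\|f-f_\Omega\|_{L^2}^2$. The associated complex exponential martingale is bounded, and it gives
$$\mathbb E\exp(\mathrm iX(f))=\exp\big(-\tfrac12\|f-f_\Omega\|^2_{L^2}\big).$$
As $X$ is linear, it is a Gaussian process with the stated variance.

By Lemma 3.1 and Fubini's theorem, the sum over $k<m$ equals $\int\Theta\cdot\nabla f$. The required integrability follows from $\mathbb Ea_k\le2$. Finally, by (3.1) the tiles of $\mathcal P_m$ have diameter at most $8^{-m}\operatorname{diam}\Omega$. This bounds $\|f-P_mf\|_{L^2}$ and proves (3.3). ∎

*Proof of Proposition 2.4.* Here $\mathbf D$ refers to $\mathcal B$, which has at most $p_{\mathcal B}$ vertices. Apply Lemma 3.2 with $\Omega=(1,N_1)\times(1,N_2)$ and $m=\lceil10\log p_{\mathcal B}\rceil$.

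Cut each unit square along a diagonal, and let $Jv$ be the piecewise affine interpolant of a vector $v$ on the vertices. On each triangle, $\int(Jv)^2$ is at least $1/24$ times the sum of the squares of the three vertex values. Also, $J$ preserves constants. Hence $v^\top\xi'=X(Jv)$ defines a Gaussian vector $\xi'$ with zero sum and
$$\operatorname{Var}(v^\top\xi')\ge\|v-\bar v\mathbf 1\|^2/24. \tag{3.8}$$

Let $\Theta'=\Theta\,\mathbf 1\{|\Theta|^2\le Bm^{3/2}\}$. By (3.4),
$$\mathbb E\exp(c|\Theta'(x)|^4/m^2)\le C,\qquad\mathbb E|\Theta(x)-\Theta'(x)|\le C\sqrt m\,e^{-m/2}.$$
On each triangle, the two components of $\nabla Jv$ are the differences of $v$ along its two legs. So there is a flow $\theta'$ with
$$\int\Theta'\cdot\nabla Jv=v^\top\mathbf D\theta'\quad\text{for all }v,\qquad|\theta'_j|\le\int_{S_j}|\Theta'|,$$
where $S_j$ is the union of the triangles adjacent to edge $j$. Since $|S_j|\le1$, Jensen's inequality gives $\mathbb E\exp(c(\theta_j')^4/m^2)\le C$.

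The remainder $\zeta=\xi'-\mathbf D\theta'$ has zero sum. Applying (3.3) to the interpolants of the coordinate vectors gives
$$\mathbb E\|\zeta\|_1\le Cp_{\mathcal B}\big(8^{-m}p_{\mathcal B}+\sqrt m\,e^{-m/2}\big)\le C.$$
Routing $\zeta$ along a spanning tree gives $\zeta=\mathbf D\theta''$ with $\|\theta''\|_\infty\le\|\zeta\|_1$.

By Markov's inequality, with probability at least $1/2$ the flow $\theta=\theta'+\theta''$ satisfies $p_{\mathcal B}^{-1}\sum_j\exp(c\theta_j^4/m^2)\le C$. By Jensen's inequality, decreasing $c$ replaces the bound $C$ by 2. Thus $\xi'$ lies, with probability at least $1/2$, in the set of divergences of flows satisfying (2.1).

That set is convex and symmetric. By Anderson's inequality, its probability under a centered Gaussian law can only increase when the covariance decreases. By (3.8), it therefore contains $(\xi-\bar\xi\mathbf 1)/\sqrt{24}$ with probability at least $1/2$. Enlarging the constant in (2.1) completes the proof. ∎

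### 3.3 A test signal

We add bumps scale by scale, with signs chosen from the noise, as in the lower bounds of [1, 13]. The parameter $q$ sets the aspect ratio of the bumps.

*Proof of Proposition 2.5.* Let $W$ be a white noise on $(0,N)^2$. Identify the vertices with the unit pixels, and let $\xi_i$ be the integral of $W$ over pixel $i$. Put
$$a=\sqrt{2q}\ge1,\qquad\alpha=\tfrac12\sqrt{q/T}\le\tfrac12,\qquad h_0=e^{T/8},\qquad m=\lfloor c_1T\rfloor,$$
where $c_1\le1$ is a small constant chosen below. We choose $T_0$ last.

**Construction.** On $(-1,1)^2$, let
$$\phi(y)=\operatorname{sgn}(y_1y_2)\min\{|y_1|,1-|y_1|,|y_2|,1-|y_2|\}.$$
For $R$ of type $(a,\mathbf e)$, set $\phi_R(z_R+A_Ry)=h_R\phi(y)$, and $\phi_R=0$ outside $R$. This function is Lipschitz. It is orthogonal to affine functions because $\phi$ is odd in each coordinate. It is affine on each of 16 triangles of equal area, and its gradient takes each of the values $\pm\mathbf e$, $\pm\mathbf e^\perp/a$ on a quarter of $R$. For a universal $c_0>0$,
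$$\|\phi_R\|_{L^2}=c_0h_R|R|^{1/2}=\frac{c_0|R|}{2\sqrt a}. \tag{3.9}$$

Since $N\ge e^{T/2}/2$, we have $2ah_0\le N$ when $T_0$ is large. So a region $\Omega_0\subset(0,N)^2$ of area at least $n/4$ has a tiling $\mathcal T_0$ by rectangles of type $(a,(1,0))$ with $h_R=h_0$. Let $f_0(x)=x_1$.

Suppose that $f_k$ has constant gradient $G_R\neq0$ on each $R\in\mathcal T_k$, and that $R$ has type $(a,G_R/|G_R|)$. Define
$$f_{k+1}=f_k+\alpha\sum_{R\in\mathcal T_k}\epsilon_R|G_R|\phi_R,\qquad\epsilon_R=\operatorname{sgn}W(\phi_R).$$
On $R$, the new gradient takes each of the four values
$$(1\pm\alpha)G_R,\qquad G_R\pm(\alpha/a)G_R^\perp \tag{3.10}$$
on a quarter of the area. On each of the 16 triangles it has a constant value $G'$. Tile that triangle by the maximal dyadic rectangles of type $(a,G'/|G'|)$ that it contains. This defines $\mathcal T_{k+1}$.

Let $f=f_m-f_0$, and let $v$ be the vector of pixel averages of $f$.

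**Norm bounds.** Comparing areas, $h_R$ drops by a factor of at least 4 in each generation. Meanwhile $|G_R|$ grows by a factor of at most $3/2$. Hence $\|v\|_\infty\le Ch_0$. By (3.10),
$$\mu_k:=\sum_{R\in\mathcal T_k}|G_R||R|=\chi^k|\Omega_0|,\qquad\chi=\tfrac12+\tfrac12\sqrt{1+\alpha^2/a^2}.$$
Since $\alpha^2/a^2=1/(8T)$, we have $1\le\chi^k\le2$ for $k\le m$. Similarly,
$$\int|\nabla f_m|^2\le(1+\alpha^2)^mn\le e^qn .$$
An edge difference of $v$ is at most the integral of $|\nabla f|$ over the two pixels concerned. This gives the stated bounds on $\|\mathbf D^\top v\|_1$ and $\|\mathbf D^\top v\|$.

**Large rectangles carry a fixed share of the gradient.** Let $R'\in\mathcal T_{k+1}$ lie in the triangle $S$ of $R\in\mathcal T_k$. By (3.10), the axes of $R'$ and $R$ make an angle of at most $1/a$. Therefore $\operatorname{diam}_RR'\le Ch_{R'}/h_R$. By maximality, every $x\in R'$ satisfies $\operatorname{dist}_R(x,\partial S)\le Ch_{R'}/h_R$, where the distance is measured by $|\cdot|_R$.

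The logarithm of the distance to the boundary of a fixed triangle is integrable. Hence
$$\sum_{R'\subset R}|R'|\log(h_R/h_{R'})\le C|R| .$$
It follows that $I_k=\sum_{R\in\mathcal T_k}|G_R||R|\log(h_0/h_R)$ satisfies $I_{k+1}\le\chi I_k+C\mu_k$. Thus $I_k\le Ck|\Omega_0|$ for $k\le m$, with $C$ independent of $c_1$.

Call $R$ *large* if $h_R\ge e^{T/16}$. The other rectangles contribute at most $16I_k/T$ to $\mu_k$. For $c_1$ small we conclude that, whatever the signs,
$$\sum_{R\in\mathcal T_k\text{ large}}|G_R||R|\ge|\Omega_0|/2\ge n/8\qquad(k<m). \tag{3.11}$$

**Correlation with the noise.** Let $\Pi$ be the operator that averages over pixels. Then
$$\xi^\top v=\alpha\sum_{k<m}\sum_{R\in\mathcal T_k}\epsilon_R|G_R|\,W(\Pi\phi_R).$$
The series is dominated by a deterministic multiple of $\|\xi\|_\infty$, so we can take expectations term by term.

There are countably many possible histories, each consisting of a rectangle $R$, its ancestors, and the signs of those ancestors. A history determines $G_R$. Whether it occurs depends only on the variables $W(\phi_{\tilde R})$ of the ancestors $\tilde R$. Each $\phi_{\tilde R}$ is affine on $R$, hence orthogonal to $\phi_R$. So $W(\phi_R)$ is independent of the Gaussian family formed by these variables and by
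$$W(\Pi\phi_R)-\frac{\|\Pi\phi_R\|_{L^2}^2}{\|\phi_R\|_{L^2}^2}\,W(\phi_R).$$
Summing over histories gives
$$\mathbb E\,\xi^\top v=\alpha\sqrt{2/\pi}\ \mathbb E\sum_{k<m}\sum_{R\in\mathcal T_k}|G_R|\frac{\|\Pi\phi_R\|_{L^2}^2}{\|\phi_R\|_{L^2}} .$$

The Poincaré inequality on each pixel gives $\|\phi_R-\Pi\phi_R\|_{L^2}^2\le|R|$. By (3.9), for $T_0$ large, every large $R$ has $\|\Pi\phi_R\|^2_{L^2}\ge\frac12\|\phi_R\|^2_{L^2}$. All terms are nonnegative, so (3.9) and (3.11) yield
$$\mathbb E\,\xi^\top v\ge c\,\alpha\,a^{-1/2}mn\ge c\,nT^{1/2}q^{1/4}. \qquad∎$$

## Appendix A. Preliminary lemmas

The first lemma extends [4, Lemma A.1] to vectors that are not sparse.

**Lemma A.1.** *For $x,u\in\mathbb R^p$ and $0\le s\le p$,*
$$\|x\|_{[w]}-\|x+u\|_{[w]}\le\sum_{j\le s}w_j|u|_j^\downarrow-\sum_{j>s}w_j|u|_j^\downarrow+2\sum_{j>s}w_j|x|_j^\downarrow .$$

*Proof.* Order the coordinates so that $|x_j|=|x|_j^\downarrow$, and let a prime denote restriction to the indices $j>s$. The sorted norm is a maximum over permutations, so
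$$\|x+u\|_{[w]}\ge\sum_{j\le s}w_j|x_j+u_j|+\|x'+u'\|_{[w']}\ge\sum_{j\le s}w_j(|x_j|-|u_j|)+\|u'\|_{[w']}-\|x'\|_{[w']}.$$
Conclude with $\sum_{j\le s}w_j|u_j|\le\sum_{j\le s}w_j|u|_j^\downarrow$ and $|u'|_i^\downarrow\ge|u|^\downarrow_{s+i}$. ∎

**Lemma A.2.** *If a closed set $\mathcal C\subset\mathbf 1^\perp$ contains $\xi-\bar\xi\mathbf 1$ with probability at least $1/2$, then $\mathbb E\operatorname{dist}(\xi,\mathcal C)^2\le2$.*

*Proof.* The variable $F=\operatorname{dist}(\xi-\bar\xi\mathbf 1,\mathcal C)$ is 1-Lipschitz in $\xi$ and has median zero. Gaussian concentration gives $\mathbb P(F>t)\le\frac12e^{-t^2/2}$, so $\mathbb EF^2\le1$. Moreover $\operatorname{dist}(\xi,\mathcal C)^2=F^2+\|\bar\xi\mathbf 1\|^2$, and the last term has mean one. ∎

The last lemma uses the bias of a convex estimator at large signals, in the spirit of [3].

**Lemma A.3.** *Let $\sigma=1$. Suppose that all degrees are at most $d$ and that $d\le s\le p$. Let $k=\lceil s/(d(d+1))\rceil$, and let $g$ be a symmetric penalty with $r^2=\mathcal R(g,s)<\infty$. Then:*

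*(a) $g(u)\le r\|u\|$ whenever $\|u\|_0\le k$;*

*(b) $(y-\hat\beta_g)^\top v\le r\big(\|\mathbf D^\top v\|+\|\mathbf D^\top v\|_1/\sqrt k\big)$ for all $y,v\in\mathbb R^n$.*

*Proof.* Let $h=g(\mathbf D^\top\cdot)$. The residual $z=y-\hat\beta_g$ is a subgradient of $h$ at $\hat\beta_g$, so $h(\hat\beta_g)\le z^\top\hat\beta_g$.

Let $\|\mathbf D^\top\beta\|_0\le s$. Take $\beta^\star=t\beta$ with $t\ge1$, and set $U=\hat\beta_g-t\beta$. Then $\|\mathbb EU\|\le r$, and Jensen's inequality gives
$$h(t\beta+\mathbb EU)\le\mathbb E(\xi-U)^\top(t\beta+U)\le tr\|\beta\|+n/4 .$$
By convexity, $h(\beta+\mathbb EU/t)\le r\|\beta\|+n/(4t)$. Letting $t\to\infty$ shows that $h(\beta)\le r\|\beta\|$.

(a) The graph has an independent set of size at least $n/(d+1)$. Since $s\le nd/2$, it has $k$ pairwise nonadjacent vertices. Place the nonzero entries of $u$ on these vertices and zeros elsewhere, and call the result $\beta$. Then $\|\mathbf D^\top\beta\|_0\le kd\le s$. The nonzero entries of $u$ appear, up to sign, on distinct coordinates of $\mathbf D^\top\beta$. A symmetric convex function is nondecreasing in each amplitude, so $g(u)\le h(\beta)\le r\|u\|$.

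(b) Split any $u\ne0$ into nonzero blocks $u^{(1)},u^{(2)},\dots$ of $k$ coordinates in decreasing order of amplitude, the last block possibly shorter. Then
$$S:=\sum_i\|u^{(i)}\|\le\|u\|+\|u\|_1/\sqrt k .$$
The vector $u$ is a convex combination of the vectors $Su^{(i)}/\|u^{(i)}\|$, so (a) gives $g(u)\le rS$. Apply this bound to $h(tv)$ in the subgradient inequality $z^\top(tv-\hat\beta_g)\le h(tv)-h(\hat\beta_g)$. Divide by $t$ and let $t\to\infty$. ∎
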